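\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Lg}{{\mathfrak g}}
\newcommand{\LX}{{\mathfrak X}}
\newcommand{\rc}{{\mathrm c}}
\newcommand{\tk}{{\mathbf k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title[Closures of nilpotent coadjoint orbits]{Pfaffians and closures of nilpotent coadjoint orbits in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xue's theorem that, in characteristic $2$, the closure relation among nilpotent coadjoint orbits of $Sp(2n)$ and $SO(2n+1)$ is the dominance order on the pairs of partitions attached to them by the Springer correspondence. We read the dominance inequalities from orders of vanishing of Pfaffians, and we obtain all degenerations by an induction which removes one part at a time. Apart from the labelling of the orbits, the proof uses only linear algebra over a power series ring.
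\end{abstract}
\maketitle

\section{Introduction}
Let $\tk$ be an algebraically closed field of characteristic $2$, and let $G$ be $Sp(2n)$ or $SO(2n+1)$ over $\tk$, with Lie algebra $\Lg$. A linear form on $\Lg$ is nilpotent when its kernel contains a Borel subalgebra. The $G$-orbits on the set $\cN_{\Lg^*}$ of such forms were classified by Xue \cite{X1}. The Springer correspondence labels them by pairs of partitions $(\mu)(\nu)$, and Xue proved in \cite[Theorem 5.1]{X3} that their closure relation is the dominance order on the sequences $(\mu_1,\nu_1,\mu_2,\nu_2,\ldots)$. We give a new proof of this theorem (Theorem \ref{mainthm}) for the same groups. The results of \cite{X3} on nilpotent pieces and on exceptional groups are not discussed here.

The proof in \cite{X3}, which is the only earlier one known to us, follows Spaltenstein's treatment of nilpotent orbits in $\Lg$ \cite{Sp}. It computes the dimensions of Springer fibers and compares induction of orbits with $j$-induction of characters. It then reduces adjacent pairs of labels to a list of minimal cases, using in type $B$ Spaltenstein's theorem for type $D$, and obtains the converse from a study of minimal counterexamples. Recently Premet and Thomas \cite{PT} have shown that the closure order on Hesselink strata is independent of the characteristic. This does not yield the theorem, because a stratum of $\cN_{\Lg^*}$ can contain several orbits.

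We replace all these steps by two observations. First, an element of $\Lg^*$ determines an alternating form and a quadratic form on a free $\tk[[t]]$-module, and each partial sum of its label can be recovered from the order of vanishing of Pfaffians built from these forms. Semicontinuity then gives the dominance inequalities. Second, every orbit has a representative made from a nilpotent endomorphism and a vector of an $n$-dimensional space. For such pairs one can lower the first term of the label by moving the vector, remove that term, and repeat. Adjacent labels never have to be described.

The pairs just mentioned form the enhanced nilpotent cone, whose orbits were classified by Achar and Henderson \cite{AH} and by Travkin \cite{T}. Our Proposition \ref{prop-deg} is one half of \cite[Theorem 3.9]{AH}. It is proved there with resolutions of singularities and a list of covering relations, and we give a direct proof instead. The idea of transferring degenerations from $U$ to $U\oplus U^*$ is taken from \cite[Section 6]{AH}, where it is applied to Kato's exotic nilpotent cone; for the relation of that cone to $\Lg$ in characteristic $2$ see \cite{K,AHS}. The ideals in Section \ref{sec-pf} are modelled on determinantal divisors. The vector of Pfaffians used there is classical, being the one that enters the half-discriminant of a quadratic form; see \cite{DD} for its use with pencils in characteristic $2$.

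Section \ref{sec-recol} recalls how the orbits are labelled. Sections \ref{sec-pairs} and \ref{sec-pf}, which are independent of each other, treat the degenerations of pairs and the Pfaffians. The theorem is stated and deduced in Section \ref{sec-ord}.

\section{Notations and recollections}\label{sec-recol}
We write $A=\tk[[t]]$. A vector space with a nilpotent endomorphism is regarded as an $A$-module on which $t$ acts by that endomorphism.

\subsection{The order on pairs of partitions}\label{ssec-order}
Let $\cQ_n$ be the set of sequences $\tau=(\tau_1,\tau_2,\ldots)$ of non-negative integers with sum $n$ such that $\tau_i\geq\tau_{i+2}$ for all $i$. We identify a pair of partitions $(\mu)(\nu)$ of total size $n$ with $(\mu_1,\nu_1,\mu_2,\nu_2,\ldots)\in\cQ_n$. Thus $\cQ_n$ indexes the irreducible characters of the Weyl group of $G$. Put $S_k(\tau)=\tau_1+\cdots+\tau_k$, and define
$$\tau'\leq\tau\quad\text{if}\quad S_k(\tau')\leq S_k(\tau)\text{ for all }k\geq1.$$
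Since $\mu+\nu$ is a partition of $n$, we have $S_{2j}(\tau)\geq\min(j,n)$. Hence $S_k(\tau)=n$ for $k\geq 2n$, and $(0)(1^n)$ is the least element of $\cQ_n$.

\subsection{The forms attached to an element of $\Lg^*$}\label{ssec-forms}
We use the following $G$-equivariant linear identifications (see \cite{L,X1}).

In type $C$, $G=Sp(V,\beta)$, where $\dim V=2n$ and $\beta$ is a non-degenerate alternating form. Then $\Lg^*$ is the space of quadratic forms on $V$. We write $q_\xi$ for the quadratic form given by $\xi\in\Lg^*$ and $\beta_\xi$ for its polar form, and we set $\epsilon=1$.

In type $B$, $G=SO(V,Q)$, where $\dim V=2n+1$ and $Q$ is a non-degenerate quadratic form with polar form $\beta$. Then $\Lg^*$ is the space of alternating forms on $V$. We write $\beta_\xi$ for the alternating form given by $\xi\in\Lg^*$, and we set $q_\xi=Q$ and $\epsilon=0$.

\subsection{The label of a nilpotent coadjoint orbit}\label{ssec-label}
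The facts in this subsection are from \cite[Sections 2 and 3]{X1}. Let $\xi\in\cN_{\Lg^*}$. In type $C$ put $W=V$. In type $B$ there are an integer $m\in[0,n]$ and a decomposition $V=V_{2m+1}\oplus W$, orthogonal for both $\beta$ and $\beta_\xi$, where $V_{2m+1}$ has a basis $v_0,\ldots,v_m,u_0,\ldots,u_{m-1}$ such that

\smallskip
(a) {\em $\beta(v_i,u_j)=\delta_{i,j}$, $\beta_\xi(v_i,u_j)=\delta_{i,j+1}$, $Q(v_i)=\delta_{i,m}$, $Q(u_j)=0$, and both $\beta$ and $\beta_\xi$ vanish on the span of the $v_i$ and on the span of the $u_j$.}
\smallskip

In either type $\beta|_W$ is non-degenerate, and the endomorphism $T$ of $W$ defined by $\beta(Tw,w')=\beta_\xi(w,w')$ is nilpotent. Its Jordan blocks have sizes $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots$ for a partition $\lambda$, which we extend by zeros. (Our $\lambda_i$ is the $\lambda_{2i-1}$ of \cite{X3}.) For $s\geq0$ let
$$\chi_W(s)=\min\{l\geq0\mid q_\xi(T^lw)=0\text{ for all }w\in\ker T^s\}.$$
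Put $\chi(s)=\chi_W(s)$ in type $C$ and $\chi(s)=\max(s-m,\chi_W(s))$ in type $B$. With $a_i=\chi(\lambda_i)$ and $b_i=\lambda_i-a_i$, define
$$\tau(\xi)=\begin{cases}(a_1,b_1,a_2,b_2,\ldots)&\text{in type }C,\\(m,a_1,b_1,a_2,b_2,\ldots)&\text{in type }B.\end{cases}$$
Let $\LX$ be the set of elements of $\cQ_n$ which, written in this form, satisfy $b_i\leq a_i+\epsilon$ for all $i$. The classification says that

\smallskip
(b) {\em $\tau(\xi)$ does not depend on the decomposition chosen, and $\xi\mapsto\tau(\xi)$ induces a bijection from the set of $G$-orbits in $\cN_{\Lg^*}$ onto $\LX$.}
\smallskip

We denote the orbit with label $\tau$ by $\rc_\tau$. The zero orbit has label $(0)(1^n)$.

\subsection{The Springer correspondence}\label{ssec-spr}
Let $\gamma_{\Lg^*}(\rc)\in\cQ_n$ be the character attached by the Springer correspondence to an orbit $\rc$ with the trivial local system. By \cite{X2} we have $\gamma_{\Lg^*}(\rc_\tau)=\tau$. This serves only to translate the statement of the theorem.

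\section{Degenerations in the enhanced nilpotent cone}\label{sec-pairs}

\subsection{}
For $\tau=(\mu)(\nu)\in\cQ_n$ let
$$U_\tau=\bigoplus_{i\geq1}Ae_i,\quad Ae_i\cong A/(t^{\mu_i+\nu_i}),\qquad v_\tau=\sum_{i\geq1}t^{\nu_i}e_i.$$
Given a vector space $U$ of dimension $n$, let $\cO_\tau$ be the $GL(U)$-orbit in $\End(U)\times U$ formed by the pairs $(x,v)$ isomorphic to $(t,v_\tau)$.

\begin{proposition}\label{prop-deg}
Suppose that $\tau,\tau'\in\cQ_n$ and $\tau'\leq\tau$. Then $\cO_{\tau'}\subset\overline{\cO_\tau}$.
\end{proposition}

We prove this in Subsection \ref{ssec-ind}, after describing how to place a new term at the beginning of a label.

\subsection{}\label{ssec-P}
Let $E$ be a vector space of dimension $n-m$, and let $U=E^*\oplus Av$, where $Av\cong A/(t^m)$. Define a morphism
$$P_m:\End(E)\times E\to\End(U)\times U,\qquad(y,w)\mapsto(x,v),$$
by letting $x$ act as $t$ on $Av$ and setting
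$$x\phi=y^*\phi+\phi(w)v\qquad(\phi\in E^*).$$
It takes isomorphic pairs to isomorphic pairs, and $x$ is nilpotent if $y$ is. For $\tau\in\cQ_n$ write $\bar\tau=(\tau_2,\tau_3,\ldots)\in\cQ_{n-\tau_1}$.

\begin{lemma}\label{lem-P}
If $\tau\in\cQ_n$ and $m=\tau_1$, then $P_m(\cO_{\bar\tau})\subset\cO_\tau$.
\end{lemma}
\begin{proof}
Write $\tau=(\mu)(\nu)$ and $\rho_i=\nu_i+\mu_{i+1}$. The $A$-module with generators $g_0,\ldots,g_n$ and relations
$$t^mg_0=0,\qquad t^{\rho_i}g_i=t^{\mu_{i+1}}g_0\quad(1\leq i\leq n)$$
has dimension at most $m+\sum\rho_i=n$. It is therefore isomorphic to any $n$-dimensional module having generators that satisfy these relations. So it suffices to find such generators in $U_\tau$ with $g_0=v_\tau$, and in $U$ with $g_0=v$.

In $U_\tau$ take $g_i=\sum_{k\leq i}t^{\nu_k-\nu_i}e_k$ for $i\geq1$, as in \cite[Lemma 2.5]{AH}. These elements generate $U_\tau$. The relations hold because $t^{\nu_k+\mu_{i+1}}e_k=0$ for $k>i\geq0$.

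For $U$ we may assume that $E=\bigoplus Ae_i$ with $Ae_i\cong A/(t^{\rho_i})$, $y=t$ and $w=\sum t^{\mu_{i+1}}e_i$. Let $\phi_i\in E^*$ be the coefficient of $t^{\rho_i-1}e_i$, with $\phi_i=0$ if $\rho_i=0$. The $\phi_i$ generate $E^*$ under $y^*$, so together with $v$ they generate $U$. We have $\phi_i(y^kw)=\delta_{k,\nu_i-1}$, and hence
$$x^{\rho_i}\phi_i=\sum_{0\leq k<\rho_i}\phi_i(y^kw)\,t^{\rho_i-1-k}v=\begin{cases}t^{\mu_{i+1}}v&\text{if }\nu_i>0,\\0&\text{if }\nu_i=0.\end{cases}$$
Take $g_i=\phi_i$ in the first case and $g_i=\phi_i+v$ in the second.
\end{proof}

\subsection{}\label{ssec-ind}
We prove Proposition \ref{prop-deg}, for all $n$ together, by induction on the position of the last nonzero term of $\tau'$. If there is no such term, then $n=0$ and there is nothing to prove. Otherwise write $\tau=(\mu)(\nu)$ and $m=\tau'_1\leq\mu_1$. Define $\sigma=(\tilde\mu)(\tilde\nu)\in\cQ_n$ by
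$$\tilde\mu_i=\min(\mu_i,m),\qquad\tilde\nu_i=\mu_i+\nu_i-\tilde\mu_i=\max(\nu_i,\mu_i+\nu_i-m).$$
We show that

\smallskip
(a) {\em $\cO_\sigma\subset\overline{\cO_\tau}$ and $\tau'\leq\sigma$.}
\smallskip

We have $U_\sigma=U_\tau$. For $h\in\tk\setminus\{0,1\}$, the automorphism $e_i\mapsto(h+t^{\tilde\nu_i-\nu_i})e_i$ of this module carries $v_\tau$ to $v_\sigma+hv_\tau$. Letting $h$ tend to $0$ gives the inclusion. Next, $S_{2j}(\sigma)=S_{2j}(\tau)\geq S_{2j}(\tau')$. Since $\tau'_{2j+1}\leq m$, we also have
$$S_{2j+1}(\sigma)=\min\bigl(S_{2j+1}(\tau),\,S_{2j}(\tau)+m\bigr)\geq S_{2j+1}(\tau').$$
This proves (a).

Both $\tau'$ and $\sigma$ begin with $m$, so $\bar\tau'\leq\bar\sigma$ in $\cQ_{n-m}$. By induction, $\cO_{\bar\tau'}\subset\overline{\cO_{\bar\sigma}}$. Applying $P_m$ and Lemma \ref{lem-P}, we see that $\cO_{\tau'}$ meets $\overline{\cO_\sigma}$. Hence $\cO_{\tau'}\subset\overline{\cO_\sigma}\subset\overline{\cO_\tau}$, and the proposition is proved.

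\section{Pfaffians}\label{sec-pf}

\subsection{}\label{ssec-ideal}
Let $\xi\in\Lg^*$. Extend $\beta$, $\beta_\xi$ and $q_\xi$ to the free $A$-module $M=V\otimes A$, and put
$$\omega=\beta_\xi+t\beta.$$
For $r$ even and $z_1,\ldots,z_r\in M$, let $\Pf(z_1,\ldots,z_r)\in A$ be the Pfaffian of the matrix $(\omega(z_i,z_j))$; it is $1$ when $r=0$. For $r$ odd let
$$\pf(z_1,\ldots,z_r)=\sum_i\Pf(z_1,\ldots,\widehat{z_i},\ldots,z_r)\,z_i\in M.$$
Both expressions are multilinear and alternating, so they define $A$-linear maps on $\bigwedge^rM$. Let $I_r(\xi)$ be the ideal of $A$ generated by the elements
$$\Pf(\zeta)^2\quad(r\text{ even}),\qquad q_\xi(\pf(\zeta))\quad(r\text{ odd}),$$
where $\zeta$ runs through $\bigwedge^rM$. This ideal depends only on the orbit of $\xi$. For fixed $\zeta$, each coefficient of the power series displayed is a polynomial function of $\xi$. So the condition $I_r(\xi)\subset t^dA$ is closed for every $d$, and therefore

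\smallskip
(a) {\em if $\xi'\in\overline{G.\xi}$, then $I_r(\xi')\subset I_r(\xi)$ for all $r$.}

\begin{proposition}\label{prop-pf}
Suppose that $0\neq\xi\in\rc_\tau$ and $1\leq k\leq2n$. Then
$$I_{\dim V-k}(\xi)=t^{2(n-S_k(\tau))}A.$$
\end{proposition}

We use the notation of Subsection \ref{ssec-label} and put $d_j=\sum_{i>j}\lambda_i$. Then $d_j$ is the sum of the terms of $\tau$ from $a_{j+1}$ onwards, and $b_j+d_j$ is the sum from $b_j$ onwards. In both types the proposition thus follows from

\smallskip
(b) {\em $I_{2(n-j)}(\xi)=t^{2d_j}A$ for $0\leq j\leq n$,}

(c) {\em $I_{2(n-j)+1}(\xi)=t^{2(b_j+d_j)}A$ for $1\leq j\leq n$.}
\smallskip

\noindent These are proved in Subsections \ref{ssec-even} and \ref{ssec-odd}.

\subsection{}\label{ssec-even}
On $W\otimes A$ we have $\omega(z,z')=\beta((T+t)z,z')$. The cokernel of $T+t$ is $W$ with $t$ acting as $T$. So the elementary divisors of $\omega$ on $W\otimes A$ are the $t^{\lambda_i}$ with $i\leq\frac12\dim W$, each taken twice.

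In type $B$ put $f_0=\sum_{i=0}^mt^iv_i$. By \ref{ssec-label}(a),
$$\omega(f_0,M)=0,\qquad Q(f_0)=t^{2m}.$$
The vectors $v_1,\ldots,v_m,u_0,\ldots,u_{m-1}$ span a complement to $Af_0$ in $V_{2m+1}\otimes A$. On this complement $\omega$ is unimodular, because its reduction $\beta_\xi$ modulo $t$ is non-degenerate there. In type $C$, everything involving $f_0$ is to be omitted below.

By the normal form for alternating forms over a principal ideal domain \cite[\S5, no.~1]{B}, $M$ has a basis $f_0,f_1,f_1',\ldots,f_n,f_n'$ in which $\omega(f_i,f_i')=t^{\lambda_i}$ and all other pairs of basis vectors are orthogonal. The Pfaffian of a set of basis vectors is $\prod_{i\in J}t^{\lambda_i}$ if the set is $\{f_i,f_i'\mid i\in J\}$ for some $J\subset[1,n]$, and is $0$ otherwise. For $|J|=n-j$ the least exponent is $d_j$. This proves \ref{ssec-ideal}(b).

Now let $r=2(n-j)+1$ with $1\leq j\leq n$. The same computation shows that $\pf(\bigwedge^rM)$ is spanned by the vectors $(\prod_{i\in J}t^{\lambda_i})z$, where $|J|=n-j$ and $z$ is a basis vector whose index is not in $J$. If $z$ has index $i$, the least exponent is $d_j$ for $i\leq j$ and $d_j+\lambda_j-\lambda_i$ for $i>j$. Hence

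\smallskip
(a) {\em $\pf(\bigwedge^rM)=t^{d_j}L$, where $L=\{z\in M\mid\omega(z,M)\subset t^{\lambda_j}A\}$.}

\subsection{}\label{ssec-odd}
In view of \ref{ssec-even}(a), it remains to show that $q_\xi(L)$ generates the ideal $t^{2b_j}A$. Put $s=\lambda_j$. For $w\in\ker T^s$ let
$$z_w=\sum_{0\leq i<s}t^i\,T^{s-1-i}w\in W\otimes A,$$
so that $(T+t)z_w=t^sw$. Comparing coefficients, we see that every $z\in W\otimes A$ with $(T+t)z\equiv0\pmod{t^s}$ is congruent to some $z_w$ modulo $t^s$. By the description of $\omega$ on $V_{2m+1}\otimes A$ in Subsection \ref{ssec-even}, $L$ therefore consists of the vectors
$$z=z_w+hf_0+t^sz'\qquad(w\in\ker T^s,\ h\in A,\ z'\in M).$$

We first evaluate $q_\xi$ on the three summands separately. Since $T$ is self-adjoint for $\beta$, each $\beta(T^iw,T^kw)$ has the form $\beta(w',w')$ or $\beta_\xi(w',w')$, and so vanishes. The polar form of $q_\xi$ on $W$ is $\beta(T^\epsilon\cdot,\cdot)$. Hence
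$$q_\xi(z_w)=\sum_{0\leq i<s}t^{2i}q_\xi(T^{s-1-i}w).$$
By the definition of $\chi_W$, these elements generate $t^{2(s-\chi_W(s))}A$ if $\chi_W(s)>0$, and they are all zero if $\chi_W(s)=0$. The elements $q_\xi(t^sz')$ generate $t^{2s}A$, because $q_\xi\neq0$; here we use $\xi\neq0$ in type $C$. In type $B$ we also have $q_\xi(f_0)=t^{2m}$. Altogether, the values on the summands generate $t^{2(s-\chi(s))}A=t^{2b_j}A$.

Finally we consider the cross terms in $q_\xi(z)$. In type $B$ they add up to $t^s\beta(z_w+hf_0,z')\in t^sA$. In type $C$ the only one is $t^s\beta(Tz_w,z')$. It lies in $t^{s+1}A$, since the constant term of $Tz_w$ is $T^sw=0$. In both types, then, the cross terms lie in $t^{s+\epsilon}A$, and $s+\epsilon=a_j+b_j+\epsilon\geq2b_j$ by \ref{ssec-label}(b). This proves \ref{ssec-ideal}(c) and Proposition \ref{prop-pf}.

\section{Closure relation in types $B$ and $C$}\label{sec-ord}

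\subsection{}
For orbits $\rc,\rc'$ in $\cN_{\Lg^*}$, write $\rc'<\rc$ if $\rc'\subset\overline{\rc}$ and $\rc'\neq\rc$.

\begin{theorem}[Xue]\label{mainthm}
Let $G$ be $Sp(2n)$ or $SO(2n+1)$ in characteristic $2$, and let $\rc,\rc'$ be nilpotent coadjoint orbits. Then $\rc'<\rc$ if and only if $\gamma_{\Lg^*}(\rc')<\gamma_{\Lg^*}(\rc)$.
\end{theorem}

By \ref{ssec-label}(b) and \ref{ssec-spr}, we have to show for $\tau,\tau'\in\LX$ that $\rc_{\tau'}\subset\overline{\rc_\tau}$ if and only if $\tau'\leq\tau$.

\subsection{}
Assume that $\rc_{\tau'}\subset\overline{\rc_\tau}$. If $\rc_{\tau'}$ is the zero orbit, then $\tau'$ is the least element of $\cQ_n$. Otherwise both orbits are nonzero, and \ref{ssec-ideal}(a) together with Proposition \ref{prop-pf} gives $S_k(\tau')\leq S_k(\tau)$ for $1\leq k\leq2n$. In either case $\tau'\leq\tau$.

\subsection{}\label{ssec-Xi}
For the converse, let $\dim U=n$. We define a morphism $\Xi:\End(U)\times U\to\Lg^*$, $(x,v)\mapsto\xi$, as follows. In type $C$ take $V=U\oplus U^*$ with its standard alternating form, and put
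$$q_\xi(u,f)=f(xu)+f(v)^2.$$
In type $B$ take $V=U\oplus U^*\oplus\tk$ with $Q(u,f,h)=f(u)+h^2$, and put
$$\beta_\xi\bigl((u,f,h),(u',f',h')\bigr)=f(xu')+f'(xu)+hf'(v)+h'f(v).$$
The map $\Xi$ is equivariant for the subgroup $GL(U)$ of $G$.

If $x$ is nilpotent, then so is $\Xi(x,v)$. Indeed, take a basis of $U$ in which $x$ is strictly upper triangular, and let $\tk^*$ act on it with weights $n,\ldots,1$. This action contracts $(x,v)$ to $(0,0)$, and hence $\Xi(x,v)$ to $0$. So $\Xi(x,v)$ vanishes on the sum of the non-negative weight spaces of $\Lg$, which is a Borel subalgebra.

We show in Subsections \ref{ssec-C} and \ref{ssec-B} that

\smallskip
(a) {\em $\Xi(\cO_\tau)\subset\rc_\tau$ for all $\tau\in\LX$.}
\smallskip

\noindent The theorem follows from this: if $\tau'\leq\tau$ in $\LX$, then Proposition \ref{prop-deg} gives $\Xi(\cO_{\tau'})\subset\Xi(\overline{\cO_\tau})\subset\overline{\rc_\tau}$, so that $\rc_{\tau'}\subset\overline{\rc_\tau}$. One computation serves for (a) in both types.

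\begin{lemma}\label{lem-chi}
Suppose that $\sigma=(a_1,b_1,a_2,b_2,\ldots)\in\cQ_{\dim E}$ satisfies $b_i\leq a_i+\epsilon$ for all $i$, and that $(y,w)\in\cO_\sigma\subset\End(E)\times E$. On $W=E\oplus E^*$ put
$$T=y\oplus y^*,\qquad q(e,\phi)=\phi(y^\epsilon e)+\phi(w)^2.$$
Then the Jordan blocks of $T$ have the sizes $a_i+b_i$, each taken twice, and the function $\chi_W$ defined by $T$ and $q$ satisfies $\chi_W(a_i+b_i)=a_i$.
\end{lemma}
\begin{proof}
The first assertion is clear. We may take $E=U_\sigma$, $y=t$ and $w=\sum t^{b_k}e_k$. Put $s=a_i+b_i$. Then $(e,\phi)\in\ker T^s$ exactly when $t^se=0$ and $\phi(t^sE)=0$, and
$$q(T^l(e,\phi))=\phi(t^{2l+\epsilon}e)+\phi(t^lw)^2.$$
If this vanishes on $\ker T^s$, then taking $e=0$ gives $t^lw\in t^sE$. The $i$th component shows that $l\geq a_i$. Conversely, let $l=a_i$. The first term vanishes on $\ker T^s$ because $2l+\epsilon\geq s$. So does the second, because $t^{l+b_k}e_k$ lies in $t^sE$ for $k\leq i$ and is zero for $k\geq i$.
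\end{proof}

\subsection{}\label{ssec-C}
Assume that $G=Sp(2n)$. For $(x,v)\in\cO_\tau$ and $\xi=\Xi(x,v)$ we have $W=V$ and $T=x\oplus x^*$. Lemma \ref{lem-chi} with $\sigma=\tau$ gives $\tau(\xi)=\tau$.

\subsection{}\label{ssec-B}
Assume that $G=SO(2n+1)$, and write $\tau=(m,a_1,b_1,a_2,b_2,\ldots)$. By Lemma \ref{lem-P} we may take $U=E^*\oplus Av$ and $(x,v)=P_m(y,w)$ with $(y,w)\in\cO_{\bar\tau}$. Then $U^*=E\oplus(Av)^*$. Let $\xi=\Xi(x,v)$.

Put $v_i=t^{m-1-i}v\in U$ for $0\leq i<m$, and $v_m=(0,0,1)$. Let $u_0,\ldots,u_{m-1}\in(Av)^*$ be the basis dual to $v_0,\ldots,v_{m-1}$. These vectors satisfy \ref{ssec-label}(a), and their span $V_{2m+1}$ has the complement
$$W=\{(\phi,e,\phi(w))\mid\phi\in E^*,\ e\in E\}.$$
The two subspaces are orthogonal for $\beta$ and $\beta_\xi$. Since $E$ annihilates $Av$ and the $u_j$ annihilate $E^*$, the only pairing to be checked is
$$\beta_\xi\bigl((\phi,e,\phi(w)),u_j\bigr)=u_j\bigl(x\phi+\phi(w)v\bigr)=u_j(y^*\phi)=0.$$
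Identify $W$ with $E\oplus E^*$ by means of $(e,\phi)$. The restriction of $Q$ is then $\phi(e)+\phi(w)^2$, and that of $\beta_\xi$ is $\phi(ye')+\phi'(ye)$. Thus $T=y\oplus y^*$. By Lemma \ref{lem-chi} with $\sigma=\bar\tau$, we have $\lambda_i=a_i+b_i$ and $\chi_W(\lambda_i)=a_i$. As $b_i\leq m$, it follows that $\chi(\lambda_i)=\max(\lambda_i-m,a_i)=a_i$, and so $\tau(\xi)=\tau$. This establishes \ref{ssec-Xi}(a), and with it Theorem \ref{mainthm}.

\end{document}
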